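\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\FD}{\mathcal{FD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oB}{\overline{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

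\begin{document}

\title[Quasiconformal flexibility and porosity]{Quasiconformal flexibility of dimension\\ and extremal porous sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Borel set in $\R^d$, $d\ge2$, of Hausdorff dimension strictly between $0$ and $d$ has images of larger dimension under quasiconformal maps whose dilatation is arbitrarily close to $1$. The gain is uniform over all sets. The proof applies a Nash--Kuiper corrugation to the magnifications of a singular measure. We then answer questions on porosity left open by K\"aenm\"aki, Sahlsten, and Shmerkin. The largest dimension of an $\alpha$-porous set or measure is a continuous and strictly decreasing function of $\alpha$, and it is attained by a set of positive and finite Hausdorff measure. For mean porosity, the largest dimension is jointly continuous and strictly decreasing, it is the same for sets and measures except at the maximal porosity, and it is in general not affine in the proportion of porous scales.
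\end{abstract}

\maketitle

\section{Introduction}

Many problems of geometric measure theory ask how large a set or a measure can be when all of its magnifications obey a given constraint. Ergodic theory offers a natural language for them. Zooming into a measure $\mu$ at a point $x$ produces an orbit $(\mu_{x,t})_{t\ge0}$ of the \emph{scenery flow}, and by the work of Furstenberg \cite{Fu} and Hochman \cite{Ho} the statistics of this orbit determine the local dimensions of $\mu$. K\"aenm\"aki, Sahlsten, and Shmerkin \cite{KSS,KSS2} turned this into a method for extremal problems: a constraint on the magnifications defines a compact family of invariant distributions, and the dimension attains its maximum on that family. A related variational principle has recently been found for harmonic measure by Badger and Jain \cite{BJ}.

Compactness produces extremal objects, and it shows that the extremal dimension is upper semicontinuous in the constraint. It does not say what happens to an extremal object when the constraint is moved. If the constraint is tightened slightly, does most of the object survive? If it is relaxed slightly, can the object be made larger? For porosity these questions were raised in \cite{KSS}. Their difficulty is that in dimensions $d\ge2$ nobody knows what the extremal sets look like. To enlarge one of them, we need a procedure that enlarges \emph{every} set and hardly changes its shape at any location or scale.

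Our main result is that such a procedure exists. Whatever the set $E\subset\R^d$ with $0<\dimh E<d$, there are quasiconformal maps, as close to conformal as we please, which raise its dimension by a definite amount. For $d\ge3$ this has to be reconciled with Liouville's theorem, which leaves no freedom to a map that is conformal on an open connected set. We show that this rigidity disappears for singular measures. A singular measure has a transversal direction at almost every point, by a theorem of De Philippis and Rindler \cite{DR}. This direction can play the part of the extra codimension in the corrugations of Nash \cite{Na} and Kuiper \cite{Ku}. The outcome is a diffeomorphism which is $C^1$ close to the identity and yet is an expanding similarity near most of the mass. We apply it to the magnifications of a measure at a positive proportion of scales.

Together with a counting argument for the opposite direction, this determines the regularity of the extremal dimension of porous sets in every dimension. The scenery flow then transfers the conclusions to mean porosity.

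The background and the precise statements are in \S\ref{sec:results}. The tools we borrow are collected in \S\ref{sec:tools}, and the proofs are given in \S\ref{sec:proofs}.

\section{Background and statement of main results}\label{sec:results}

Throughout, $d\ge2$. We write $B(x,r)$ and $\oB(x,r)$ for open and closed Euclidean balls, $|E|$ for Lebesgue measure, $\cH^s$ for Hausdorff measure, and $\dimh$ for Hausdorff dimension. A set is \emph{$r$-separated} if its points are at mutual distances at least $r$. Matrices carry the operator norm, and $a\otimes\xi$ is the map $v\mapsto(\xi\cdot v)a$.

\subsection{Quasiconformal maps and dimension}

A homeomorphism $f\in W^{1,d}_{\mathrm{loc}}(\R^d;\R^d)$ of $\R^d$ is \emph{$K$-quasiconformal} if almost everywhere
\[
K^{-1}\max_{|v|=1}|Df\,v|^d\le|\det Df|\le K\min_{|v|=1}|Df\,v|^d.
\]
Gehring and V\"ais\"al\"a \cite{GV} showed that such maps preserve the dimensions $0$ and $d$, and they bounded the distortion of the other values. The sharp bounds in the plane are due to Astala \cite{As}. These results limit what can happen to a set, and their sharpness is shown by specially designed sets.

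Less is known about what can be done to an arbitrary given set. Bishop \cite{Bi} proved that every compact set of positive dimension has quasiconformal images of dimension arbitrarily close to $d$, using maps of large dilatation. With small dilatation one can raise the dimension of a hyperplane by the snowflaking construction of David and Toro \cite{DT}, which relies on the flatness of the set. Our first theorem needs no structure at all.

\begin{theorem}\label{thm:qc}
For every $K>1$ and $0<s_0\le s_1<d$ there is $\gamma=\gamma(d,K,s_0,s_1)>0$ with the following property. If $E\subset\R^d$ is a Borel set with $s_0\le\dimh E\le s_1$, then there is a $K$-quasiconformal map $f$, equal to the identity outside a cube, such that
\[
\dimh f(E)\ge\dimh E+\gamma.
\]
\end{theorem}

\begin{remark}
The gain is in general a second order effect. By Smirnov \cite{Sm}, a $K$-quasiconformal image of a line in the plane has dimension at most $1+((K-1)/(K+1))^2$. So Theorem \ref{thm:qc} cannot be obtained by finding a nonzero first variation of the dimension.
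\end{remark}

Since $\gamma$ does not depend on the set, the theorem can be iterated. The last assertion below is Bishop's theorem.

\begin{corollary}\label{cor:qc}
If $E\subset\R^d$ is a Borel set with $0<\dimh E<d$, then
\[
D_E(K)=\sup\{\dimh f(E): f\text{ is $K$-quasiconformal}\}
\]
is strictly increasing on $[1,\infty)$ and tends to $d$ as $K\to\infty$.
\end{corollary}

\subsection{Porosity and dimension}

\begin{definition}[Porosity]
Let $0<\alpha\le\frac12$. A set $E$ is \emph{$\alpha$-porous at $(x,r)$} if some ball $B(y,\alpha r)\subset\oB(x,r)$ is disjoint from $E$. It is \emph{$\alpha$-porous} if for each $x\in E$ this holds for all small $r$, and \emph{uniformly $\alpha$-porous} if it holds for all $x\in E$ and all $r>0$.

A Radon measure $\mu$ is \emph{$(\alpha,\eps)$-porous at $(x,r)$} if some ball $B(y,\alpha r)\subset\oB(x,r)$ has measure at most $\eps\mu(\oB(x,r))$. It is \emph{$\alpha$-porous} if for $\mu$ almost every $x$ and every $\eps>0$ this holds for all small $r$.
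\end{definition}

Let
\[
\Delta(\alpha)=\Delta_d(\alpha)=\sup\{\dimh E:E\subset\R^d\text{ is $\alpha$-porous}\}.
\]
It is proved in \cite[\S2.2]{KSS} that $\Delta(\alpha)$ is also the largest packing dimension of an $\alpha$-porous measure. On the line, Salli \cite{Sa} found the value
\[
\Delta_1(\alpha)=\frac{\log2}{\log(2-2\alpha)-\log(1-2\alpha)},\qquad 0<\alpha<\tfrac12 .
\]
No formula is known for $d\ge2$. Taking products with $\R^{d-1}$, and using the estimates of Martio and Vuorinen \cite{MV}, Mattila \cite{Ma}, and Salli \cite{Sa}, one has
\begin{equation}\label{eq:known}
d-1+\Delta_1(\alpha)\le\Delta(\alpha)<d\quad\text{for }\alpha<\tfrac12,\qquad
\lim_{\alpha\uparrow1/2}\Delta(\alpha)=\Delta(\tfrac12)=d-1.
\end{equation}
The question whether $\Delta$ is continuous and strictly decreasing was raised in \cite[\S2.2]{KSS}, where upper semicontinuity was established. We answer it in full.

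\begin{theorem}\label{thm:porosity}
The function $\Delta$ is a strictly decreasing homeomorphism from $(0,\frac12]$ onto $[d-1,d)$. It is locally H\"older continuous on $(0,\frac12)$.
\end{theorem}

Although the value of $\Delta(\alpha)$ is unknown, we can describe porous sets at the critical dimension up to constant factors.

\begin{theorem}\label{thm:critical}
Let $0<\alpha<\frac12$ and $\Delta=\Delta(\alpha)$. There is $C=C(d,\alpha)$ such that, for $0<r\le R$, every uniformly $\alpha$-porous subset of a ball of radius $R$ can be covered by $C(R/r)^\Delta$ balls of radius $r$. Moreover, there is a compact uniformly $\alpha$-porous set $E$ with $0<\cH^\Delta(E)<\infty$.
\end{theorem}

\subsection{Mean porosity and dimension}

Mean porosity asks for holes only at a proportion of the scales. It goes back to Koskela and Rohde \cite{KR} and Beliaev and Smirnov \cite{BS}.

\begin{definition}[Mean porosity]
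Let $0<p\le1$. A set $E$ is \emph{$p$-mean $\alpha$-porous} if for every $x\in E$ the set of $t\ge0$ such that $E$ is $\alpha$-porous at $(x,e^{-t})$ has lower density at least $p$. A Radon measure $\mu$ is \emph{$p$-mean $\alpha$-porous} if for $\mu$ almost every $x$ and every $\eps>0$ the set of $t\ge0$ such that $\mu$ is $(\alpha,\eps)$-porous at $(x,e^{-t})$ has lower density at least $p$.
\end{definition}

Let $\Delta(\alpha,p)$ be the supremum of the upper packing dimensions of $p$-mean $\alpha$-porous measures on $\R^d$. Its asymptotic behaviour at the two ends of the range of $\alpha$ was studied in \cite{BJJ,SSS,Sh}. By \cite[\S2.3]{KSS}, it is attained by an exact-dimensional measure, and
\begin{equation}\label{eq:chord}
\Delta(\alpha,1)=\Delta(\alpha),\qquad \Delta(\alpha,p)\ge p\Delta(\alpha)+(1-p)d.
\end{equation}
Three questions are left open there: whether $\Delta(\alpha,p)$ is continuous in $\alpha$, whether it is also the largest dimension of a mean porous \emph{set}, and whether it is affine in $p$. The second one is not a formality, since mean porous measures cannot in general be approximated by mean porous sets \cite{BJJ}.

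\begin{theorem}\label{thm:mean}
The function $(\alpha,p)\mapsto\Delta(\alpha,p)$ is continuous on $(0,\frac12]\times(0,1]$ and strictly decreasing in each variable. If $\alpha<\frac12$, then
\begin{equation}\label{eq:sets}
\Delta(\alpha,p)=\max\{\dimh E:E\subset\R^d\text{ is $p$-mean $\alpha$-porous}\}.
\end{equation}
If $\alpha=\frac12$, then the left-hand side of \eqref{eq:sets} equals $d-p$ and the right-hand side equals $d-1$.
\end{theorem}

\begin{theorem}\label{thm:affine}
There is $\alpha_d>0$ such that $\Delta(\alpha,p)>p\Delta(\alpha)+(1-p)d$ for all $0<\alpha<\alpha_d$ and $0<p<1$. In particular, $p\mapsto\Delta(\alpha,p)$ is not affine for these $\alpha$.
\end{theorem}

\begin{remark}
We do not compute $\Delta(\alpha)$, and we do not decide whether Theorem \ref{thm:affine} extends to all $\alpha<\frac12$. The constant $\gamma$ in Theorem \ref{thm:qc} comes from a compactness argument and is not effective.
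\end{remark}

\section{The scenery flow and other tools}\label{sec:tools}

\subsection{Fractal distributions}

Let $\cM_1$ be the compact space of probability measures on $\oB(0,1)$. For $x\in\spt\mu$ define $\mu_{x,t}\in\cM_1$ by
\[
\mu_{x,t}(A)=\frac{\mu(x+e^{-t}A)}{\mu(\oB(x,e^{-t}))},\qquad A\subset\oB(0,1),
\]
and write $S_t\nu=\nu_{0,t}$. A \emph{fractal distribution} is an $S_t$ invariant probability measure $P$ on $\cM_1$ with the quasi-Palm property: if $P(\cZ)=1$, then for $P$ almost every $\nu$ and $\nu$ almost every $x$ we have $\nu_{x,t}\in\cZ$ for some $t\ge0$. We denote the family of fractal distributions by $\FD$. Let
\[
\cA(\alpha)=\{\nu\in\cM_1:\nu(B(y,\alpha))=0\text{ for some }y\in\oB(0,1-\alpha)\}.
\]
These sets are closed, they decrease as $\alpha$ increases, and $\cA(\alpha)=\bigcap_{\alpha'<\alpha}\cA(\alpha')$. Note that $\nu_{x,t}\in\cA(\alpha)$ if and only if $\spt\nu$ is $\alpha$-porous at $(x,e^{-t})$.

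\begin{theorem}[{\cite{Ho,KSS,KSS2}}]\label{thm:FD}
\begin{enumerate}
\item The set $\FD$ is compact and convex, and it contains almost every ergodic component of each of its elements. Almost every measure for $P\in\FD$ is exact-dimensional, and $\dim P=\int\dim\nu\dd P(\nu)$ is continuous on $\FD$.
\item The only $P\in\FD$ with $\dim P=d$ is the point mass at normalized Lebesgue measure.
\item Let $P\in\FD$ be ergodic and let $\cZ\subset\cM_1$ be Borel. Then $P$ almost every $\nu$ has dimension $\dim P$, and for $\nu$ almost every $x$ the set $\{t\ge0:\nu_{x,t}\in\cZ\}$ has density $P(\cZ)$.
\item For $0<\alpha\le\frac12$ and $0<p\le1$,
\begin{equation}\label{eq:var}
\Delta(\alpha,p)=\max\{\dim P:P\in\FD,\ P(\cA(\alpha))\ge p\}.
\end{equation}
\end{enumerate}
\end{theorem}

Items (1) and (2) are recalled in \cite[\S3]{KSS}. Item (3) follows from Birkhoff's theorem and the quasi-Palm property. Item (4) is what is proved in \cite[\S4.6]{KSS}.

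\subsection{Quasiconformal maps}

We use the following classical facts; see \cite{Ge,Va}. Dilatations multiply under composition. A nonconstant locally uniform limit of $K$-quasiconformal maps of $\R^d$ is $K$-quasiconformal. If $f_j$ is $K_j$-quasiconformal, $K_j\to1$, $f_j(0)=0$, and $|f_j(e_1)|=1$, then along a subsequence $f_j$ and $f_j^{-1}$ converge locally uniformly to an orthogonal map and its inverse. Finally, by \cite{GV}, $D_E(K)<d$ whenever $\dimh E<d$.

\subsection{Singular measures}

Call a finite $\R^d$-valued measure $T$ on $\R^d$ \emph{normal} if its distributional divergence is a finite measure. Write $T_\nu$ for the density with respect to $\nu$ of the absolutely continuous part of $T$. We use the following theorem of De Philippis and Rindler \cite[Corollary 1.12]{DR}.

\begin{theorem}\label{thm:DR}
Let $T^1,\dots,T^d$ be normal, and let $\nu$ be a Radon measure such that $T^1_\nu,\dots,T^d_\nu$ span $\R^d$ at $\nu$ almost every point. Then $\nu$ is absolutely continuous.
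\end{theorem}

The next consequence is a version of the width functions of Alberti, Cs\"ornyei, and Preiss \cite{ACP} and of Alberti and Marchese \cite{AM}; see also De Masi and Marchese \cite{DM}. We include its short proof.

\begin{lemma}\label{lem:width}
Let $\nu$ be a finite singular measure on $\R^d$. There is a Borel field $n$ of unit vectors such that, for every bounded open set $W$, the field $n$ lies in the $L^1(\nu|_W)$ closure of
\[
\mathcal C=\{\nabla\varphi:\varphi\in C^1_c(W),\ |\nabla\varphi|\le1\}.
\]
\end{lemma}

\begin{proof}
For a countable family of normal measures, let $V(x)$ be the span of the vectors $T_\nu(x)$. Choose a family that maximizes $\int\dim V\dd\nu$. Then $T_\nu\in V$ almost everywhere for every normal $T$. Theorem \ref{thm:DR}, applied to restrictions of $\nu$, shows that $V\ne\R^d$ almost everywhere. Choose $n(x)\perp V(x)$.

If $n$ is not in the closure of the symmetric convex set $\mathcal C$, then by the Hahn--Banach theorem there is a bounded Borel field $w$ with
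\[
M:=\sup_{\nabla\varphi\in\mathcal C}\int w\cdot\nabla\varphi\dd\nu<\int_Ww\cdot n\dd\nu .
\]
By the Hahn--Banach and Riesz theorems, there is a vector measure $R$ on $W$ of total variation at most $M$ such that $T=w\nu|_W-R$ is divergence free in $W$. Since $\chi T$ is normal for every $\chi\in C_c^\infty(W)$, we have $n\cdot w=n\cdot R_\nu$ almost everywhere in $W$. Hence $\int_Ww\cdot n\dd\nu\le M$, a contradiction.
\end{proof}

\section{Proofs of the results}\label{sec:proofs}

\subsection{General strategy}

The proofs fall into four parts.
\begin{enumerate}
\item In \S\ref{sec:expand} we expand a single singular measure by a fixed factor. The map is a similarity near most of the mass, so it can be modified again there without accumulating distortion.
\item In \S\ref{sec:raise} we magnify a Frostman measure. By compactness, each magnification has almost full entropy, or can be expanded within a bounded number of scales, or is of an exceptional kind which occurs rarely. Both of the first two alternatives give a gain in dimension. This proves Theorem \ref{thm:qc}.
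\item In \S\ref{sec:critical} and \S\ref{sec:continuity} we show that few points of an extremal porous set lie close to its holes. Removing them gives Theorem \ref{thm:critical} and the continuity of $\Delta$. Strict monotonicity comes from Theorem \ref{thm:qc}.
\item In \S\ref{sec:mean} we pass to mean porosity by means of \eqref{eq:var}, and in \S\ref{sec:affine} we disprove affinity.
\end{enumerate}

\subsection{Expanding a singular measure}\label{sec:expand}

It is essential below that $\lambda$ does not depend on $\eta$.

\begin{proposition}\label{prop:expand}
For every $0<\eps<\frac12$ there is $\lambda\in(1,\frac32)$ with the following property. Let $\nu$ be a finite singular measure on a bounded open set $U$, and let $\eta>0$. Then there are $h\in C^1_c(U;\R^d)$ with $\|Dh\|\le\eps$ everywhere, and an open set $O\subset U$ with $\nu(U\setminus O)<\eta$, such that $\id+h$ is locally a similarity of ratio $\lambda$ on $O$.
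\end{proposition}

\begin{proof}
Let $n$ be the field of Lemma \ref{lem:width}. Put $\theta=\eps/(8d)$ and $\lambda=\sqrt{1+\theta^2}$. Let $\zeta>0$ be a small number, to be fixed in Step 3. For matrix fields, write $F\approx F'$ if $\|F-F'\|<\zeta$ outside a set of $\nu$ measure less than $\zeta$.

\emph{Step 1: two elementary moves.} Let $a$ and $\xi$ be Borel vector fields with $|a|\le L$ and $|\xi|=1$. We claim that there are $h,h'\in C^1_c(U;\R^d)$ with $\|Dh\|,\|Dh'\|\le2L$, and a Borel function $\sigma$ with values $\pm1$, such that
\begin{equation}\label{eq:moves}
Dh\approx a\otimes n\qquad\text{and}\qquad Dh'\approx\sigma\,a\otimes\xi .
\end{equation}
Choose finitely many disjoint compact sets $F_j\subset U$ which cover all but $\zeta/2$ of the mass, and on which $a$ and $\xi$ are very close to constants $a_j$ and $\xi_j$ with $|a_j|\le L$ and $|\xi_j|=1$. Let $W_j\subset U$ be disjoint open neighbourhoods of these sets. Lemma \ref{lem:width} gives $\varphi_j\in C^1_c(W_j)$ with $|\nabla\varphi_j|\le1$ and with $\nabla\varphi_j$ as close to $n$ in $L^1(\nu|_{W_j})$ as we wish. Take $h=\sum_j\varphi_ja_j$.

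For the second move, let $z$ be a $1$-periodic $C^1$ function with $|z'|\le1$, and with $|z'|=1$ outside a very small part of each period. Let $\chi_j\in C_c^1(W_j;[0,1])$ equal $1$ near $F_j$, and put
\[
h'(x)=\sum_j\chi_j(x)\,r\,z\Big(\frac{\xi_j\cdot x}{r}+b\Big)a_j .
\]
For small $r$ we have $\|Dh'\|\le2L$. On $F_j$ we have $Dh'=z'(\xi_j\cdot x/r+b)\,a_j\otimes\xi_j$. By Fubini's theorem, $b$ can be chosen so that the scalar factor is $\pm1$ outside a set of very small measure. This proves \eqref{eq:moves}.

\emph{Step 2: corrugation.} Complete $n$ to a Borel orthonormal frame $e_1,\dots,e_{d-1},n$, and let $m_0=n$. For $i=1,\dots,d-1$ in turn, use the second move to obtain $h_i$ and $\sigma_i$ with $Dh_i\approx\sigma_i\theta\,m_{i-1}\otimes e_i$, and define
\[
v_i=\frac{e_i+\sigma_i\theta m_{i-1}}{\lambda},\qquad m_i=\frac{m_{i-1}-\sigma_i\theta e_i}{\lambda}.
\]
The pair $(v_i,m_i)$ is obtained by rotating $(e_i,m_{i-1})$ through the angle $\arctan\theta$. By induction, the frame $v_1,\dots,v_i,e_{i+1},\dots,e_{d-1},m_i$ is orthonormal, and $|m_i-m_{i-1}|\le\theta$. Thus $a=\lambda m_{d-1}-n$ satisfies $|a|\le d\theta$. Use the first move to obtain $h_d$ with $Dh_d\approx a\otimes n$. The matrix
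\[
J=I+\sum_{i=1}^{d-1}\sigma_i\theta\,m_{i-1}\otimes e_i+a\otimes n
\]
sends $e_i$ to $\lambda v_i$ and $n$ to $\lambda m_{d-1}$. So it is $\lambda$ times an orthogonal matrix. The map $g=\id+h_1+\dots+h_d$ satisfies $\|Dg-I\|\le4d\theta=\eps/2$. There is a compact set $F\subset U$ with $\nu(U\setminus F)<d\zeta$ on which $\|Dg-J\|<d\zeta$.

\emph{Step 3: straightening.} Choose $0<\kappa<\frac14$ with $2d\kappa\,\nu(U)<\eta/2$. Take a grid of cubes of side $r$. For each cube $Q$, let $Q^\circ$ be the concentric open cube of side $(1-2\kappa)r$. By Fubini's theorem, we may translate the grid so that the cubes $Q^\circ$ cover all but $\eta/2$ of the mass. If $r$ is small, then each $Q$ that meets $F$ lies in $U$, and $Dg$ oscillates by at most $\zeta$ on it.

For each such $Q$ pick $x_Q\in Q\cap F$, and let $S_Q(x)=g(x_Q)+J(x_Q)(x-x_Q)$. On $Q$ we have $\|DS_Q-Dg\|\le C\zeta$ and $|S_Q-g|\le C\zeta r$, where $C=C(d)$. Let $\chi_Q$ be a cutoff function which is compactly supported in the interior of $Q$, equals $1$ on $Q^\circ$, and satisfies $|\nabla\chi_Q|\le C/(\kappa r)$. Replace $g$ by
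\[
g+\sum_Q\chi_Q\,(S_Q-g).
\]
This changes the derivative by at most $C'\zeta/\kappa$, where $C'=C'(d)$. As $\kappa$ does not depend on $\zeta$, we may assume that $C'\zeta/\kappa\le\eps/2$ and $d\zeta<\eta/2$. The new map equals the similarity $S_Q$ on $Q^\circ$. Let $O$ be the union of the cubes $Q^\circ$ over those $Q$ that meet $F$.
\end{proof}

\subsection{Raising the dimension}\label{sec:raise}

In this subsection logarithms are to base $2$. Let $\cD_k$ be the family of half-open dyadic cubes of side $2^{-k}$, and let $H(\nu,\cD_k)=-\sum_{Q\in\cD_k}\nu(Q)\log\nu(Q)$. The way in which we sum gains along a random path of cubes is modelled on the local entropy averages of Hochman and Shmerkin \cite{HS}.

Fix $K$, $s_0$, and $s_1$. Choose $\eps<\frac12$ with $((1+\eps)/(1-\eps))^d\le K$, and let $\lambda$ be given by Proposition \ref{prop:expand}. Choose $t\in(s_1,d)$, then $\delta,\beta>0$, and then an integer $\ell\ge2$, so that
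\begin{equation}\label{eq:constants}
(1-\delta)d>t,\qquad(1-2\beta)t>s_1,\qquad 2d\ell2^{-\ell}\le\beta\delta.
\end{equation}
Let $\eta=\min\{1,\frac18s_0\log\lambda\}$ and $\Pi=[2^{-\ell},1-2^{-\ell})^d$.

\begin{lemma}\label{lem:alternative}
There are $N\ge\ell$ and $c>0$ such that, for every probability measure $\nu$ on $[0,1)^d$ with $\nu(\Pi)\ge1-\delta$, one of the following holds for some $1\le k\le N$.
\begin{itemize}
\item[(H)] $H(\nu,\cD_k)\ge tk$.
\item[(X)] There are $h\in C^1_c((0,1)^d;\R^d)$ with $\|Dh\|\le\eps$, and disjoint families $\cG_0,\cG_1\subset\cD_k$, such that $\id+h$ is a similarity of ratio $\lambda^i$ on each cube of $\cG_i$. The masses $w_i=\nu(\bigcup\cG_i)$ satisfy $w_1\ge c$ and $1-w_0-w_1\le\eta w_1$.
\end{itemize}
\end{lemma}

\begin{proof}
The probability measures $\nu$ on $[0,1]^d$ with $\nu(\overline\Pi)\ge1-\delta$ form a compact set. It is therefore enough to find, for each such $\nu$, values of $k$ and $c$ that work in a weak neighbourhood of $\nu$.

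Suppose first that $\nu$ is absolutely continuous in $(0,1)^d$. Let $Q_k(x)$ be the cube of $\cD_k$ containing $x$. Then $-\frac1k\log\nu(Q_k(x))\to d$ for $\nu$ almost every $x\in\overline\Pi$. By Fatou's lemma and \eqref{eq:constants}, there is $k>\ell$ with
\[
-\sum_{Q\in\cD_k,\ Q\cap\overline\Pi\ne\emptyset}\nu(Q)\log\nu(Q)>tk.
\]
The boundaries of these cubes have zero $\nu$ measure. So the inequality persists near $\nu$, and it implies (H).

Otherwise, the singular part $\nu_s$ of $\nu|_{(0,1)^d}$ has mass $w>0$. Choose an open set $U\subset(0,1)^d$ which carries $\nu_s$ and less than $\eta w/4$ of the absolutely continuous part. Apply Proposition \ref{prop:expand} to $\nu_s$ and $U$, with error $\eta w/4$, to obtain $h$ and $O$. Let $O_0=\R^d\setminus\spt h$. This open set contains $\R^d\setminus U$ and is disjoint from $O$. We have
\[
\nu(O)>w/2,\qquad\nu(O\cup O_0)>1-\eta w/2 .
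\]
The same inequalities hold for suitable open sets $O'$ and $O_0'$ with compact closures in $O$ and $O_0$, and they then persist near $\nu$. Let $\cG_1$ and $\cG_0$ consist of the cubes of $\cD_k$ that meet $O'$ and $O_0'$, respectively. For large $k$ these cubes lie in $O$ and $O_0$, and (X) holds with $c=w/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qc}]
Define $c'=cN^{-1}\log\lambda$ and
\[
2\gamma=\min\{(1-2\beta)t-s_1,\ \tfrac14s_0c'\beta\}.
\]
Given $E$, choose $s<\dimh E$ with $s\ge\max\{s_0/2,\dimh E-\gamma\}$. By Frostman's lemma, there is a probability measure $\mu$ on a compact set $F\subset E$ with $\mu(B(x,r))\le Cr^s$ for all balls. Lebesgue almost every $x$ satisfies
\begin{equation}\label{eq:normal}
\limsup_{L\to\infty}\frac1L\#\{0\le k<L:2^kx\bmod1\notin\Pi\}\le2d2^{-\ell}.
\end{equation}
By Fubini's theorem, after a translation the same is true for $\mu$ almost every $x$. Restricting and renormalizing $\mu$, we may assume that $F\subset Q_0:=[0,1)^d$ and that every $x\in F$ satisfies \eqref{eq:normal}. In particular, no point of $F$ lies on the boundary of a dyadic cube.

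\emph{Step 1: the tree.} For a dyadic cube $Q$ with $\mu(Q)>0$, let $\mu^Q$ be the normalized restriction of $\mu$ to $Q$, rescaled to $Q_0$. If $\mu^Q(\Pi)<1-\delta$, say that $Q$ has type T and put $k_Q=\ell$. Otherwise give $Q$ type H or X, and a number $k_Q$, by applying Lemma \ref{lem:alternative} to $\mu^Q$. The \emph{children} of $Q$ are its dyadic subcubes of positive measure that lie $k_Q$ levels below it. In type X we keep only those which correspond to $\cG_0\cup\cG_1$. Starting from $Q_0$, this defines generations $0,1,2,\dots$ of cubes, each of them finite.

\emph{Step 2: the map.} On each cube of type X in generation $j$, let $g_j$ be the rescaled copy of the corresponding map $\id+h$. Elsewhere let $g_j$ be the identity. Then $g_j$ is a $C^1$ diffeomorphism of $\R^d$ which maps each cube of generation $j$ onto itself. Let $f_0=\id$ and $f_{j+1}=f_j\circ g_j$. By induction, $f_j$ is a similarity on each cube $Q$ of generation $j$, and $f_i(\overline Q)=f_j(\overline Q)=:\widetilde Q$ for all $i\ge j$. The sets $\widetilde Q$ are cubes. Passing from $Q$ to a child multiplies the side of $\widetilde Q$ by a factor between $2^{-N}$ and $\lambda/2<3/4$. If neither of two cubes of the tree contains the other, then their images have disjoint interiors.

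Let $x\in(0,1)^d$, and let $i<j$ be the last generation in which $x$ is interior to a cube. Near $x$, the map $f_j$ is $g_i$ followed by a similarity. Hence every $f_j$ is $K$-quasiconformal. Moreover, $|f_{j+1}-f_j|\le\sqrt d\,(3/4)^j$. So the maps $f_j$ converge uniformly to a $K$-quasiconformal map $f$. It is the identity outside $Q_0$, and $f(\overline Q)\subset\widetilde Q$ for every cube of the tree.

\emph{Step 3: a random path.} Choose a path $Q_0\supset Q_1\supset\cdots$, selecting each child with probability proportional to its $\mu$ measure. The path shrinks to a point $x\in F$. Let $2^{-L_j}$ be the side of $Q_j$, let $2^{G_j-L_j}$ be the side of $\widetilde Q_j$, and let $2^{-I_j}$ be the probability of $Q_j$. Write $L_j=L_j^T+L_j^H+L_j^X$ according to the types of the steps. Note that $j\le L_j$ and $0\le G_j\le\frac23L_j$.

We apply the strong law of large numbers for martingale differences with bounded second moments. It applies because each step has at most $2^{dN}$ outcomes. Almost surely,
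\begin{align}
L_j^T&\le\beta L_j+o(L_j),\label{eq:T}\\
I_j&\ge tL_j^H-o(L_j),\label{eq:H}\\
G_j&\ge c'L_j^X-o(L_j),\label{eq:X}\\
I_j&\ge sL_j-\tfrac14s_0G_j-o(L_j).\label{eq:I}
\end{align}
Let us verify these in order.

At a step of type T from level $k$, the child determines whether $2^kx\bmod1\notin\Pi$, and this event has conditional probability more than $\delta$. By \eqref{eq:normal}, the number of such steps is at most $2d2^{-\ell}L_j/\delta+o(L_j)$. With \eqref{eq:constants} this gives \eqref{eq:T}.

The increments of $I_j$ are nonnegative. At a step of type H from $Q$, the conditional mean of the increment is $H(\mu^Q,\cD_{k_Q})\ge tk_Q$. This gives \eqref{eq:H}.

At a step of type X, the quantity $G_j$ increases by $\log\lambda$ with conditional probability $\pi=w_1/(w_0+w_1)\ge c$. It does not change otherwise. Thus
\[
G_j=\log\lambda\sum\pi+o(L_j),
\]
where the sum runs over the steps of type X. This gives \eqref{eq:X}.

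Finally, $\mu(Q_j)=2^{-I_j}\prod(w_0+w_1)$, the product being over the same steps, and
\[
-\log(w_0+w_1)\le\log(1+\eta\pi)\le2\eta\pi\le\tfrac14s_0\pi\log\lambda.
\]
Since $-\log\mu(Q_j)\ge sL_j-O(1)$, we obtain \eqref{eq:I}.

\emph{Step 4: the dimension.} If $L_j^H\ge(1-2\beta)L_j$, then \eqref{eq:H} gives
\[
I_j\ge(s_1+2\gamma)L_j-o(L_j).
\]
Otherwise \eqref{eq:T} and \eqref{eq:X} give $G_j\ge c'\beta L_j-o(L_j)$. Then \eqref{eq:I} and $s\ge s_0/2$ yield
\[
I_j\ge s(L_j-G_j)+\tfrac14s_0G_j-o(L_j)\ge s(L_j-G_j)+2\gamma L_j-o(L_j).
\]
Therefore $\liminf_jI_j/(L_j-G_j)\ge s+2\gamma$ almost surely.

Let $u<s+2\gamma$. There are $j_0$ and an event of positive probability on which $2^{-I_j}\le(\text{side of }\widetilde Q_j)^u$ for all $j\ge j_0$. Let $\mu'$ be the distribution of $f(x)$ restricted to this event. It is a nonzero measure on $f(F)$. Given a small $r$, stop each path at the first cube whose image has side at most $r$. These images have disjoint interiors and sides at least $2^{-N}r$, so a ball of radius $r$ meets boundedly many of them. Hence $\mu'(B(y,r))\le Cr^u$ for all $y$. It follows that $\dimh f(E)\ge s+2\gamma\ge\dimh E+\gamma$.
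\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qc}]
Let $1\le K_1<K_2$. Apply Theorem \ref{thm:qc} with $K=K_2/K_1$, $s_0=\dimh E$, and $s_1=D_E(K_1)<d$ to those $K_1$-quasiconformal images of $E$ whose dimension is at least $s_0$. This gives $D_E(K_2)\ge D_E(K_1)+\gamma$. If $s_1:=\sup_KD_E(K)$ were less than $d$, the same argument would give $D_E(2K)\ge D_E(K)+\gamma$ for all $K$ with a fixed $\gamma>0$, which is absurd.
\end{proof}

\subsection{Porous sets at the critical dimension}\label{sec:critical}

We begin with a standard fact on level sets of distance functions.

\begin{lemma}\label{lem:shell}
Let $U\subset\R^d$ be closed and nonempty, and let $0<h\le\rho$. The part of the set $\{x:\rho\le\dist(x,U)\le\rho+h\}$ in a ball of radius $\rho$ can be covered by $C_d(\rho/h)^{d-1}$ balls of radius $h$. In particular, $\{x:\dist(x,U)=\rho\}$ has Hausdorff dimension at most $d-1$.
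\end{lemma}

\begin{proof}
For each $x$ in the set, choose a nearest point $y\in U$ and let $e_x=(y-x)/|y-x|$. Split the set into boundedly many parts of diameter at most $\rho/10$, on each of which $e_x$ is within $1/10$ of a fixed unit vector $e$. Let $x$ and $x'$ lie in the same part. Expanding $|x'-y|^2\ge\rho^2$ gives
\[
e_x\cdot(x'-x)\le h+\frac{|x'-x|^2}{2\rho}.
\]
By symmetry, $|e\cdot(x'-x)|\le h+|x'-x|/5$. So two points of the part whose projections to $e^\perp$ are $O(h)$ apart are themselves $O(h)$ apart, and the claim follows.
\end{proof}

Fix $\alpha<\frac12$. Write $\Delta=\Delta(\alpha)$ and $\sigma=\Delta-(d-1)$, so that $\sigma\ge\Delta_1(\alpha)>0$ by \eqref{eq:known}. In this subsection and the next, the constants $c$ and $C$ are uniform for $\alpha$ in compact subsets of $(0,\frac12)$. We shall use two simple observations: subsets of uniformly porous sets are uniformly porous, and a set of diameter at most $(1-2\alpha)r$ is $\alpha$-porous at $(x,r)$ for each of its points $x$. They show that every $\alpha$-porous set is a countable union of bounded uniformly $\alpha$-porous sets.

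For $R\ge1$, let $N(R)=N_\alpha(R)\le(3R)^d$ be the largest cardinality of a $1$-separated uniformly $\alpha$-porous subset of a closed ball of radius $R$. Passing to a maximal $R'$-separated subset shows that $N(RR')\le N(R)N(R')$. So for $R>1$, every uniformly $\alpha$-porous subset of the unit ball is covered by $N(R)^k$ balls of radius $R^{-k}$, for all $k$. Hence
\begin{equation}\label{eq:lower}
N(R)\ge R^\Delta.
\end{equation}

Let $A\subset\oB(0,R)$ be $1$-separated and uniformly $\alpha$-porous, and let $1\le h\le\rho\le R$. Put $U_\rho=\{y:\dist(y,A)\ge\rho\}$. Call $a\in A$ \emph{$(\rho,h)$-exposed} if $\dist(a,U_\rho)\le\rho+h$. The set $A$ is covered by $N(R/\rho)$ balls of radius $\rho$, so Lemma \ref{lem:shell} gives
\begin{equation}\label{eq:exposed}
\#\{a\in A:a\text{ is $(\rho,h)$-exposed}\}\le C_d\,N(R/\rho)\,(\rho/h)^{d-1}N(h).
\end{equation}
The other points stay away from all large holes:
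\begin{equation}\label{eq:margin}
\text{if $a$ is not $(\rho,h)$-exposed, $\rho'\ge\rho$, and $B(y,\rho')\cap A=\emptyset$, then $|a-y|>\rho'+h$.}
\end{equation}
Indeed, the point at distance $\rho'-\rho$ from $y$ in the direction of $a$ belongs to $U_\rho$.

\begin{proposition}\label{prop:count}
We have $R^\Delta\le N(R)\le CR^\Delta$ for all $R\ge1$.
\end{proposition}

\begin{proof}
Fix $R_0\ge1$ and let $M=\sup_{1\le R\le R_0}N(R)R^{-\Delta}$. Choose $R\le R_0$ with $N(R)\ge\frac12MR^\Delta$. It suffices to show that $N(R)\le CR^\Delta$ for this $R$.

Fix $\rho\ge1$ so large that $2C_dN(1)\rho^{-\sigma}\le\frac12$. We may assume that $R\ge\rho$. Let $A\subset\oB(0,R)$ realize $N(R)$. Since $N(R/\rho)\le2\rho^{-\Delta}N(R)$, the estimate \eqref{eq:exposed} shows that at most half of the points of $A$ are $(\rho,1)$-exposed. Among the others, choose a $(\rho/\alpha+1)$-separated set $A'$ with $\#A'\ge cN(R)$. Let $\tau=1/(4R)$, and let $E$ be the self-similar set satisfying $E=A'+\tau E$. Then $\tau E\subset\oB(0,\frac13)$, so the pieces $a+\tau E$ are disjoint and
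\[
\dimh E=\frac{\log\#A'}{\log(4R)}.
\]

We claim that $E$ is uniformly $\alpha$-porous. Let $x=a+\tau x'$ with $a\in A'$ and $x'\in E$. Suppose that $r\ge\rho/\alpha$, and take a ball $B(y,\alpha r)\subset\oB(a,r)\setminus A$. By \eqref{eq:margin}, $\dist(y,A')>\alpha r+1$. Hence $B(y+\tau x',\alpha r)\subset\oB(x,r)\setminus E$. If $r<\rho/\alpha$, then $\oB(x,r)$ meets only the piece $a+\tau E$. So porosity at $(x,r)$ follows from porosity at $(x',r/\tau)$, and after finitely many such reductions we are in the first case.

Thus $\dimh E\le\Delta$, that is, $cN(R)\le(4R)^\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
The covering estimate follows from Proposition \ref{prop:count} by considering a maximal $r$-separated subset. Next, let $A_R\subset\oB(0,R)$ realize $N(R)$, and let $\mu_R$ be the normalized counting measure on $R^{-1}A_R$. For $r\ge1/R$,
\[
\mu_R(\oB(x,r))\le N(rR)/N(R)\le Cr^\Delta.
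\]
Along a sequence $R\to\infty$, the sets $R^{-1}A_R$ converge in the Hausdorff metric to a compact set $E$, and the measures $\mu_R$ converge to a probability measure $\mu$ on $E$. Since holes are open balls, $E$ is uniformly $\alpha$-porous. We have $\mu(B(x,r))\le Cr^\Delta$, so $\cH^\Delta(E)>0$. The covering estimate gives $\cH^\Delta(E)<\infty$.
\end{proof}

\subsection{Continuity and strict monotonicity}\label{sec:continuity}

\begin{proof}[Proof of Theorem \ref{thm:porosity}]
\emph{Continuity.} Let $\alpha<\frac12$, let $\eps>0$ be small, and put
\[
\alpha'=\alpha\,\frac{1+\eps/2}{1+\alpha\eps/2},
\]
so that $\alpha'-\alpha$ is comparable to $\eps$. Let $A\subset\oB(0,R)$ realize $N_\alpha(R)$, where $R=2^n$. Remove from $A$ the points that are $(\rho,\eps\rho)$-exposed for some $\rho=2^j\in[1/\eps,R]$, and call the remaining set $A'$. By \eqref{eq:exposed} and Proposition \ref{prop:count}, we remove at most $Cn\eps^\sigma R^\Delta$ points. Choosing $n=\lfloor c\eps^{-\sigma}\rfloor$ with a small $c$, we have $\#A'\ge\frac12R^\Delta$.

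Let $a\in A'$ and $2/(\alpha\eps)\le r\le R$. Take a ball $B(y,\alpha r)\subset\oB(a,r)\setminus A$, and apply \eqref{eq:margin} with $\rho=2^j\in(\alpha r/2,\alpha r]$. It shows that $B(y,\alpha r(1+\eps/2))$ is disjoint from $A'$. This ball lies in $\oB(a,r')$, where $r'=r(1+\alpha\eps/2)$, and its radius is $\alpha'r'$. So $A'$ is $\alpha'$-porous at $(a,r')$ whenever $3/(\alpha\eps)\le r'\le R$.

Choose a subset $A''\subset A'$ which is $4/(\alpha\eps)$-separated, has diameter at most $(1-2\alpha')R$, and satisfies $\#A''\ge c\eps^dR^\Delta$. The first two properties give porosity at the remaining small and large scales. Hence $A''$ is uniformly $\alpha'$-porous. By Proposition \ref{prop:count} for $\alpha'$,
\[
c\eps^dR^{\Delta(\alpha)}\le N_{\alpha'}(R)\le CR^{\Delta(\alpha')}.
\]
Taking logarithms gives
\[
0\le\Delta(\alpha)-\Delta(\alpha')\le C\eps^\sigma\log(1/\eps).
\]
Thus $\Delta$ is locally H\"older continuous on $(0,\frac12)$. By \eqref{eq:known}, it is continuous at $\frac12$ and tends to $d$ as $\alpha\to0$.

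\emph{Strict monotonicity.} Let $\alpha'<\alpha\le\frac12$. By the compactness of normalized quasiconformal maps, there is $K>1$ with the following property. If $f$ is $K$-quasiconformal, $f(0)=0$, and $|f(e_1)|=1$, then $|f^{-1}-\Theta^{-1}|\le\alpha-\alpha'$ on $\oB(0,1)$ for some orthogonal map $\Theta$.

We claim that $K$-quasiconformal maps send $\alpha$-porous sets to $\alpha'$-porous sets. Let $E$ be $\alpha$-porous and $x\in E$. Given a small $r'>0$, let $r$ be the least positive number with $|f(x+re_1)-f(x)|=r'$. Then $r\to0$ as $r'\to0$, so $E$ is $\alpha$-porous at $(x,r)$. Normalize so that $x=f(x)=0$ and $r=r'=1$. If $B(y,\alpha)\subset\oB(0,1)\setminus E$, then the ball $B(\Theta y,\alpha')\subset\oB(0,1)$ has its preimage in $B(y,\alpha)$. So it is disjoint from $f(E)$, which proves the claim.

Let $E$ be a compact $\alpha$-porous set of dimension $\Delta(\alpha)\in(0,d)$. It is provided by Theorem \ref{thm:critical}, or is a piece of a hyperplane if $\alpha=\frac12$. Theorem \ref{thm:qc} gives a $K$-quasiconformal map $f$ with $\Delta(\alpha')\ge\dimh f(E)>\Delta(\alpha)$.
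\end{proof}

\subsection{Mean porosity}\label{sec:mean}

The next lemma says that above dimension $d-1$ almost every hole has room to spare.

\begin{lemma}\label{lem:room}
If $\alpha<\frac12$ and $P\in\FD$ is ergodic with $\dim P>d-1$, then $P(\cA(\alpha'))\to P(\cA(\alpha))$ as $\alpha'\downarrow\alpha$.
\end{lemma}

\begin{proof}
Let $\cA^\circ$ be the set of $\nu\in\cM_1$ with $\nu(B(y,\alpha))=0$ for some $|y|<1-\alpha$, and let $\cZ=\cA(\alpha)\setminus\cA^\circ$. Take a $P$ typical $\nu$ and fix $t$. If $\nu_{x,t}\in\cZ$, then
\[
\dist(x,U)=(1-\alpha)e^{-t},\qquad\text{where }U=\{y:\dist(y,\spt\nu)\ge\alpha e^{-t}\}.
\]
By Lemma \ref{lem:shell}, such points $x$ form a $\nu$ null set. Fubini's theorem and Theorem \ref{thm:FD}(3) now give $P(\cZ)=0$.

If $\nu\in\cA^\circ$, then $S_t\nu\in\cA(e^t\alpha)$ for all small $t>0$. By invariance and Fatou's lemma,
\[
\liminf_{t\downarrow0}P(\cA(e^t\alpha))\ge P(\cA^\circ)=P(\cA(\alpha)).\qedhere
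\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
\emph{Monotonicity in $p$.} Put $\Delta(\alpha,0)=d$. By \eqref{eq:var} and the convexity of $\FD$, the function $p\mapsto\Delta(\alpha,p)$ is concave on $[0,1]$. By Theorem \ref{thm:FD}(2), it is less than $d$ for $p>0$. It is therefore strictly decreasing, and continuous on $(0,1)$.

\emph{Monotonicity in $\alpha$.} Suppose that $0\in\spt\nu$ and that $B(y,\alpha)\subset\oB(0,1)$ is $\nu$ null. Inside the magnified ball $B(e^ty,e^t\alpha)$, take the ball of radius $\alpha'\le\alpha$ which is closest to the origin. Its centre has norm at most $e^t(1-2\alpha)+\alpha'$. Hence
\begin{equation}\label{eq:flow}
\nu\in\cA(\alpha)\text{ and }e^t(1-2\alpha)\le1-2\alpha'\quad\Longrightarrow\quad S_t\nu\in\cA(\alpha').
\end{equation}

Let $P$ be extremal in \eqref{eq:var}. By strict monotonicity in $p$, we have $P(\cA(\alpha))=p$. If $\cA(\alpha)$ is invariant modulo $P$, then the ergodic components of $P$ give it mass $0$ or $1$. Those which give it mass $1$ have dimension at most $\Delta(\alpha,1)=\Delta(\alpha)$. So in this case
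\begin{equation}\label{eq:split}
\Delta(\alpha,p)\le p\Delta(\alpha)+(1-p)d.
\end{equation}
By \eqref{eq:flow} this always happens for $\alpha=\frac12$. Together with \eqref{eq:chord}, it gives $\Delta(\frac12,p)=d-p$.

Now let $\alpha'<\alpha$ and $q=P(\cA(\alpha'))\ge p$. If $q>p$, then $\Delta(\alpha',p)>\Delta(\alpha',q)\ge\dim P=\Delta(\alpha,p)$. If $q=p$, then $\cA(\alpha')=\cA(\alpha)$ modulo $P$. By \eqref{eq:flow}, this set is invariant under $S_t$ for small $t$, and hence for all $t$. Now \eqref{eq:split}, Theorem \ref{thm:porosity}, and \eqref{eq:chord} give
\[
\Delta(\alpha,p)<p\Delta(\alpha')+(1-p)d\le\Delta(\alpha',p).
\]

\emph{Continuity.} Let $(\alpha_j,p_j)\to(\alpha,p)$. Any limit point $P$ of the corresponding extremal distributions satisfies $P(\cA(\alpha'))\ge p$ for all $\alpha'<\alpha$, because $\cA(\alpha')$ is closed. So $P(\cA(\alpha))\ge p$, and $\limsup_j\Delta(\alpha_j,p_j)\le\Delta(\alpha,p)$.

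We turn to the lower limit. If $p=1$, use $\Delta(\alpha_j,p_j)\ge\Delta(\alpha_j)$ and Theorem \ref{thm:porosity}. If $\alpha=\frac12$, use $\Delta(\alpha_j,p_j)\ge d-p_j$. In the remaining case choose $q\in(p,1)$, and let $P$ be extremal for $(\alpha,q)$. Replace each ergodic component of $P$ of dimension at most $d-1$ by the point mass at the normalized surface measure on a hyperplane through the origin. That measure belongs to $\cA(\frac12)$, so neither $\dim P$ nor $P(\cA(\alpha))$ decreases. By Lemma \ref{lem:room} and Fatou's lemma, we then have $P(\cA(\alpha_j))\ge p_j$ for large $j$. So $\liminf_j\Delta(\alpha_j,p_j)\ge\Delta(\alpha,q)$, and we let $q\downarrow p$.

\emph{Upper bounds for sets.} Let $E$ be $p$-mean $\alpha$-porous. The points of $\overline E$ at which $\overline E$ satisfies the mean porosity condition form a Borel set containing $E$. Every measure supported on a compact subset of it is $p$-mean $\alpha$-porous. By Frostman's lemma, $\dimh E\le\Delta(\alpha,p)$.

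If $\alpha=\frac12$, then each point of $E$ lies on the boundary of a ball which is disjoint from $E$. Hence $E\subset\bigcup_j\{x:\dist(x,U_j)=1/j\}$, where $U_j=\{y:\dist(y,E)\ge1/j\}$. Lemma \ref{lem:shell} gives $\dimh E\le d-1$, and a hyperplane attains this value.

\emph{Extremal sets.} Let $\alpha<\frac12$. The case $p=1$ follows from Theorem \ref{thm:critical}, so let $p<1$. Fix $\alpha'\in(\alpha,\frac12)$, $p'\in(p,1)$, and $0<\delta<(p'-p)/3$. Approximating the ergodic decomposition of an extremal distribution for $(\alpha',p')$, we find ergodic $P_0,\dots,P_{m-1}\in\FD$, not necessarily distinct, such that
\[
\frac1m\sum_i\dim P_i\ge\Delta(\alpha',p')-\delta,\qquad\frac1m\sum_iP_i(\cA(\alpha'))\ge p'-\delta .
\]
Let $\nu_i$ be typical for $P_i$. By Theorem \ref{thm:FD}(3), there is a set $Y_i\subset\spt\nu_i$ of positive measure such that the following holds for all large $T$ and all $a\in Y_i$. We have $\nu_i(B(a,e^{-T}))\le e^{-T(\dim P_i-\delta)}$, and the set of $t\in[0,T]$ such that $\spt\nu_i$ is $\alpha'$-porous at $(a,e^{-t})$ has length at least $T(P_i(\cA(\alpha'))-\delta)$. A maximal $e^{-T}$-separated set $A_i\subset Y_i$ has at least $\nu_i(Y_i)e^{T(\dim P_i-\delta)}$ points.

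Let $\zeta=\min\{\frac16,\frac12(\alpha'-\alpha)\}$ and $\tau=\zeta e^{-T}$, and define
\[
E=\Big\{\sum_{k\ge0}\tau^ka_k:a_k\in A_{k\bmod m}\Big\}.
\]
This is a self-similar set with disjoint pieces. For large $T$ its dimension is
\[
\frac{\sum_i\log\#A_i}{m\log(1/\tau)}\ge\Delta(\alpha',p')-3\delta.
\]
Let $x=\sum_k\tau^ka_k$ and $r=\tau^ke^{-t}$, where $0\le t\le T$. Points of $E$ whose first $k$ digits differ from those of $x$ are at distance at least $\tau^k(\zeta^{-1}-4)>r$ from $x$. The remaining points lie within $2\tau^{k+1}\le2\zeta r$ of a translate of $\tau^kA_{k\bmod m}$, and $x$ lies within $2\zeta r$ of the point corresponding to $a_k$. Suppose that $A_{k\bmod m}$ is $\alpha'$-porous at $(a_k,e^{-t})$. Reducing the radius of the rescaled hole by $2\zeta r$ gives a ball in $\oB(x,r)\setminus E$ of radius at least $\alpha r$. Therefore the porous scales of $E$ at $x$ have lower density at least
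\[
\frac{(p'-2\delta)T}{T+\log(1/\zeta)},
\]
which exceeds $p$ for large $T$.

By the continuity proved above, we obtain compact $p$-mean $\alpha$-porous sets whose dimensions tend to $\Delta(\alpha,p)$. A union of distant translates of these sets attains the maximum in \eqref{eq:sets}.
\end{proof}

\subsection{Failure of affinity}\label{sec:affine}

A small hole serves the points in a much larger ball around it. When every scale must be porous these larger balls are forced to overlap, whereas for small $p$ they can be disjoint. A similar loss occurs in the theorem of de Bruijn and Erd\H os \cite{dBE} on sequences of points on a circle. Write $\omega=|B(0,1)|$ and $c_d=3^{-d}(1-(3/4)^d)$.

\begin{lemma}\label{lem:overlap}
For all small $\alpha$ we have $\Delta(\alpha)\le d-b$, where $b=d\alpha^d/(1-c_d/2)$.
\end{lemma}

\begin{proof}
Let $E$ be the compact set of Theorem \ref{thm:critical}, and let $\Omega\supset E$ be an open ball. Put $B_0=\R^d\setminus\Omega$ and $\rho_0=\infty$. For $i\ge1$, let $B_i=B(y_i,\rho_i)$ be a largest open ball which is disjoint from $E$ and from $B_0,\dots,B_{i-1}$. The radii decrease to $0$. By maximality, every open ball of radius $\rho$ which is disjoint from $E$ meets some $B_j$ with $\rho_j\ge\rho$. By uniform porosity, every ball of radius $\Lambda\rho$ contains such a ball, where $\Lambda=1+1/\alpha$. Hence the sets
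\[
V_j=\{z:\dist(z,B_j)\le\Lambda\rho\},\qquad\rho_j\ge\rho,
\]
cover $\R^d$.

Apply this to the point $y_i$ and let $\rho\downarrow\rho_i$. We find $j<i$ with $\dist(y_i,B_j)\le\Lambda\rho_i$. So, whenever $\frac34\rho_i\le\rho\le\rho_i$, the set $V_i\cap V_j$ contains a ball of radius $\Lambda\rho/3$. Let $\chi$ be the indicator function of $[\frac34,1]$. Since $\omega\sum_{i\ge1}\rho_i^d\le|\Omega|$, and $\Omega$ is covered by $V_0$ and the sets $V_i\setminus\bigcup_{j<i}V_j$, we obtain
\[
\sum_{\rho_i<\rho}\rho_i^d\le C\min\{\rho,1\}+\sum_{i\ge1,\ \rho_i\ge\rho}\Big[(\rho_i+\Lambda\rho)^d-\rho_i^d-(\Lambda\rho/3)^d\chi(\rho/\rho_i)\Big].
\]
Here $C$ depends on $\alpha$ and $\Omega$, and the terms in brackets are nonnegative. Assume that $b<1$, and integrate against $\rho^{-b-1}\dd\rho$ over $(r,\infty)$. With $\Sigma(r)=\sum_{i\ge1,\,\rho_i>r}\rho_i^{d-b}$, this gives
\[
\frac{\Sigma(r)}{b}\le C'+\Psi\,\Sigma(r),\qquad
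\Psi=\int_0^1\big[(1+\Lambda v)^d-1-(\Lambda v/3)^d\chi(v)\big]v^{-b-1}\dd v,
\]
where $C'$ does not depend on $r$. As $\alpha\to0$ we have $\alpha^d\Psi\to(1-c_d)/d$. So $b\Psi<1$ for small $\alpha$, and therefore $\sum_{i\ge1}\rho_i^{d-b}<\infty$.

For small $\rho$, the set $E$ lies within $\Lambda\rho$ of the spheres $\partial B_i$ with $i\ge1$ and $\rho_i\ge\rho$. It is thus covered by at most
\[
C\sum_{i\ge1,\ \rho_i\ge\rho}(\rho_i/\rho)^{d-1}\le C\rho^{-(d-b)}\sum_{i\ge1}\rho_i^{d-b}
\]
balls of radius $\rho$. Hence $\Delta(\alpha)=\dimh E\le d-b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
By concavity, it suffices to prove the inequality for one $p\in(0,1)$. Divide $Q=[-\frac12,\frac12]^d$ into $m^d$ equal cubes, where $m>1/\alpha$, and keep the $M$ cubes that do not meet $B=B(0,\alpha/2)$. Iterate this construction, and let $\mu$ be the natural self-similar measure on the limit set. It has exact dimension $\log M/\log m$.

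Let $z_k\in Q$ be the relative position of a typical point $x$ in its cube of level $k$. The rescaled copy of $B$ in that cube shows that $\spt\mu$ is $\alpha$-porous at $(x,m^{-k}r)$ whenever $|z_k|+\alpha/2\le r\le\frac12$. These ranges of scales are disjoint for different $k$. By the ergodic theorem, $\mu$ is $p$-mean $\alpha$-porous with
\[
p=\frac1{\log m}\int\log^+\frac1{2|z|+\alpha}\dd\mu(z).
\]
For small $\alpha$ and large $m$ this number lies in $(0,1)$.

As $m\to\infty$, we have $M/m^d\to1-|B|$, and $\mu$ converges to normalized Lebesgue measure on $Q\setminus B$. Therefore
\[
\frac{d-\dim\mu}{p}\ \longrightarrow\ \frac{-(1-|B|)\log(1-|B|)}{\int_{Q\setminus B}\log^+\frac1{2|z|+\alpha}\dd z}.
\]
As $\alpha\to0$, the numerator is asymptotic to $\omega2^{-d}\alpha^d$ and the denominator tends to $\omega2^{-d}/d$. So the limit is $(1+o(1))d\alpha^d$. For small $\alpha$ and large $m$, Lemma \ref{lem:overlap} now gives
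\[
d-\Delta(\alpha,p)\le d-\dim\mu<pb\le p(d-\Delta(\alpha)),
\]
which is the required inequality.
\end{proof}

\end{document}
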